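\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title{The sharp threshold between boundedness and exponential growth\\ for the diffusive Hutchinson equation in dimension $N\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the diffusive logistic equation with delay,
$$
u_t=d\Delta u+u\big(a(x)-b(x)u(x,t-\tau)\big),\quad x\in\Omega,\ t>0,
$$
with Neumann or Dirichlet boundary conditions, where $\Omega\subset\R^N$ is a bounded smooth domain, $N\ge2$ and $b>0$. By results of Luckhaus (1986) and Friesecke (1992), solutions are bounded for small delay, but may grow exponentially when the delay is large and the diffusion is small. We determine exactly when diffusion prevents this growth. Let
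$$
\Lf=\frac12\inf\Big\{\sum_{i=1}^2\int_\Omega\big(d|\nabla f_i|^2-af_i^2\big)\ :\ \|f_1\|_2=\|f_2\|_2=1,\ f_1f_2=0\Big\}.
$$
We first prove that the equation is dissipative for every delay if $\Lf\ge0$. Next, we prove that if $\Lf<0$, then for every large delay an open set of solutions grows exponentially, and the maximal growth exponent tends to $-\Lf$ as $\tau\to\infty$. Finally, we show that the condition $\tau\sup a\le17/10$ implies dissipativity for every $d$, on every bounded smooth domain and also on $\R^N$. For constant coefficients, this covers the whole range $a\tau\le\pi/2$ of Wright's conjecture and yields the spreading speed $2\sqrt{ad}$ on $\R^N$.
\end{abstract}

\section{Introduction and statements of the main results}

Many populations feel the effect of crowding only after some time has passed. The classical model of this situation is Hutchinson's equation \cite{Hut},
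\begin{equation}\label{ode}
\dot u=u\big(a-bu(t-\tau)\big),
\end{equation}
where $a,b,\tau$ are positive constants. Its positive solutions are bounded for every delay. They converge to $a/b$ if $a\tau\le3/2$, by Wright's theorem \cite{Wri}, and in fact if $a\tau\le\pi/2$, as Wright conjectured (see \cite{BeJa}). If the population also disperses in a habitat $\Omega\subset\R^N$, its density $u(x,t)$ satisfies
\begin{equation}\label{main}
\begin{cases}
u_t=d\Delta u+u\big(a(x)-b(x)u(x,t-\tau)\big),& x\in\Omega,\ t>0,\\
\B u=0,& x\in\p\Omega,\ t>0,\\
u=u_0,& x\in\Omega,\ -\tau\le t\le0,
\end{cases}
\end{equation}
where $d>0$ is the diffusion rate, and either $\B u=\p_\nu u$ or $\B u=u$. This is called the diffusive Hutchinson equation, or the delayed Fisher--KPP equation.

Much is known about \eqref{main} near its equilibria. For example, Hopf bifurcation is studied in \cite{Yos} for the Neumann problem and in \cite{BuHu} for the Dirichlet problem, and convergence to equilibrium for small delay is proved in \cite{Fri2}. See \cite{Rua,Wu} for surveys. The boundedness of solutions is a more delicate matter, because \eqref{main} has no comparison principle and no instantaneous damping. For constant coefficients and bounded domains, the main results are the following.

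\medskip
\noindent$\bullet$ Luckhaus \cite{Luc} proved that nonnegative solutions are bounded for every delay if $N=1$, and for sufficiently small delay if $N\ge2$. He worked with the corresponding differential inequality, and showed that for the inequality some restriction on the delay is needed when $N\ge2$.

\smallskip
\noindent$\bullet$ Friesecke \cite{Fri1} proved that if $N\ge2$, $\tau$ is large and $d$ is small, then the equation itself has a large set of solutions whose total mass grows exponentially. These solutions escape the feedback by moving their mass along periodic paths.
\medskip

To our knowledge, it has remained open for which diffusion rates such growth is possible. Equivalently, one asks when \eqref{main}, like \eqref{ode}, has only bounded solutions whatever the delay. Less is known on the whole space. Traveling waves have been studied in detail (see \cite{HaTr} and its references), but the boundedness of general solutions on the line is listed as an open problem in \cite{BeSo}, and we know of no result for $N\ge2$.

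Our purpose is to answer the first question completely, and to give an explicit condition on the delay which ensures boundedness for all diffusion rates, both on bounded domains and on $\R^N$.

Throughout the paper $N\ge2$. Unless stated otherwise, $\Omega$ is a bounded connected open set with $C^\infty$ boundary, $a$ and $b$ are H\"older continuous on $\bar\Omega$, and
$$
A:=\|a\|_\infty,\qquad b_0:=\inf b>0 .
$$
Let $X^+$ be the set of nonnegative continuous functions on $\bar\Omega\times[-\tau,0]$, with the uniform metric. In the Dirichlet case we require them to vanish for $x\in\p\Omega$. Each $u_0\in X^+$ determines a unique global nonnegative solution $u(x,t;u_0)$ of \eqref{main}. We call \eqref{main} {\it dissipative} if there is $M>0$ such that
$$
\limsup_{t\to\infty}\|u(\cdot,t;u_0)\|_\infty\le M\qquad\forall\,u_0\in X^+.
$$

Let $H=H^1(\Omega)$ in the Neumann case and $H=H^1_0(\Omega)$ in the Dirichlet case. Set
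$$
Q(f)=\int_\Omega\big(d|\nabla f|^2-af^2\big),\qquad \Sigma=\{f\in H\,:\,f\ge0,\ \|f\|_2=1\},
$$
and
\begin{equation}\label{defL}
\Lf=\frac12\inf\big\{Q(f)+Q(g)\,:\,f,g\in\Sigma,\ fg=0\ \text{a.e.}\big\}.
\end{equation}
Thus $\Lf$ is the least possible mean of the principal eigenvalues of $-d\Delta-a$ on two disjoint parts of $\Omega$. Optimal partition problems of this type are studied in \cite{CaLi,CTV}. Note that $\Lf$ depends neither on $\tau$ nor on $b$.

Our first result gives boundedness for all delays.

\begin{tm}\label{thm-bdd}
If $\Lf\ge0$, then \eqref{main} is dissipative for every $\tau>0$.
\end{tm}

The second result shows that the condition $\Lf\ge0$ is also necessary. Define the maximal growth exponent by
$$
\omega(\tau)=\sup_{u_0\in X^+}\ \limsup_{t\to\infty}\frac1t\ln\|u(\cdot,t;u_0)\|_\infty .
$$

\begin{tm}\label{thm-growth}
Suppose that $\Lf<0$.
\begin{itemize}
\item[(1)] For every $\tau>0$, we have $\omega(\tau)<-\Lf$.
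\item[(2)] For every $\gamma\in(0,-\Lf)$ there is $\tau_0>0$ with the following property. For each $\tau\ge\tau_0$ there are a nonempty open set $\mathcal U\subset X^+$ and $c>0$ such that
$$
\int_\Omega u(x,t;u_0)\,dx\ge ce^{\gamma t}\qquad\forall\,t\ge0,\ u_0\in\mathcal U .
$$
\end{itemize}
In particular, $\lim_{\tau\to\infty}\omega(\tau)=-\Lf$.
\end{tm}

If $a$ is constant, then $\Lf=d\,\ell(\Omega)-a$, where $\ell(\Omega)$ is the value of \eqref{defL} for $d=1$ and $a=0$. The two theorems therefore identify the critical diffusion rate.

\begin{coro}\label{coro}
Let $a$ be a positive constant. All nonnegative solutions of \eqref{main} are bounded for every $\tau>0$ if and only if
$$
d\ge d^*:=\frac{a}{\ell(\Omega)} .
$$
\end{coro}

We remark that if $\lambda_1<\lambda_2$ are the first two eigenvalues of $-d\Delta-a$ with boundary condition $\B$, then
$$
\tfrac12(\lambda_1+\lambda_2)\le\Lf\le\lambda_2 .
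$$
The first inequality holds because the pairs in \eqref{defL} are orthonormal. The second follows by using the positive and negative parts of a second eigenfunction. In particular $\ell(\Omega)>0$. For the Neumann problem we get $a/\mu\le d^*\le2a/\mu$, where $\mu$ is the first positive eigenvalue of $-\Delta$.

The number $\Lf$ appears for the following reason. A very large population must avoid the region which it occupied one delay earlier. Its best course is then to alternate between two disjoint regions, so that it grows at the mean of their two growth rates. To prove Theorem \ref{thm-bdd}, we estimate the product $\|u(\cdot,t)\|_2\|u(\cdot,t-\tau)\|_2$. We also show that moving from one region to the other has a positive cost, and this settles the critical case $\Lf=0$. In Theorem \ref{thm-growth}, the idea of escaping the feedback by periodic motion comes from \cite{Fri1}. We reach the exact threshold by letting the population rest for most of the time in a nearly optimal partition. The solution is controlled by coupled upper and lower solutions (see \cite{Pao} for this method).

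We next turn to a condition which involves neither $d$ nor $\Omega$. Here we also allow $\Omega=\R^N$. In that case there is no boundary condition, $a$ and $b$ are bounded and uniformly H\"older continuous with $b_0>0$, the functions in $X^+$ are required to be bounded, and $u(x,t;u_0)$ is the solution which is bounded on bounded time intervals.

\begin{tm}\label{thm-delay}
Let $\Omega$ be a bounded smooth domain or $\R^N$, and suppose that
\begin{equation}\label{delay-cond}
\tau\sup_\Omega a\le\frac{17}{10}.
\end{equation}
Then \eqref{main} is dissipative for every $d>0$. If $\Omega=\R^N$, there is $C_N$, depending only on $N$, such that
$$
\limsup_{t\to\infty}\|u(\cdot,t;u_0)\|_\infty\le\frac{C_N}{\tau b_0}\qquad\forall\,u_0\in X^+.
$$
\end{tm}

As for the nonlocal Fisher--KPP equation treated in \cite{HaRy}, a global bound determines the spreading speed.

\begin{tm}\label{thm-spread}
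Let $\Omega=\R^N$, and let $a,b$ be positive constants with $a\tau\le17/10$. There is $m_*>0$ such that the following hold for every $u_0\in X^+$.
\begin{itemize}
\item[(1)] If $u_0(\cdot,0)\not\equiv0$, then $\displaystyle\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t;u_0)\ge m_*$ for all $0\le c<2\sqrt{ad}$.
\item[(2)] If $u_0(\cdot,0)$ has compact support, then $\displaystyle\lim_{t\to\infty}\sup_{|x|\ge ct}u(x,t;u_0)=0$ for all $c>2\sqrt{ad}$.
\end{itemize}
\end{tm}

Since $17/10>\pi/2$, diffusion cannot create unbounded solutions for any delay at which the equilibrium of \eqref{ode} is stable. We do not claim that $17/10$ is optimal. For a given $d<d^*$, we also do not determine the least delay at which unbounded solutions appear.

\medskip

Section 2 contains two preparatory lemmas. In Section 3 we prove Theorem \ref{thm-bdd} and Theorem \ref{thm-growth}(1). The growing solutions of Theorem \ref{thm-growth}(2) are constructed in Section 4. Theorems \ref{thm-delay} and \ref{thm-spread} are proved in Section 5.

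\section{Preliminaries}

We record here some basic facts about \eqref{main} and \eqref{defL}. The linear parabolic theory that we use can be found in \cite{Lie}.

On each interval $[(n-1)\tau,n\tau]$, \eqref{main} is a linear equation whose coefficient is known from the previous interval. Hence $u=u(\cdot,\cdot;u_0)$ exists globally and is continuous. It belongs to $W^{2,1}_p(\Omega\times(s,T))$ for $0<s<T$ and $p<\infty$, and it is a classical solution for $t>\tau$. If $u_0(\cdot,0)\equiv0$, then $u=0$ for $t\ge0$. Otherwise $u>0$ in $\Omega\times(0,\infty)$, and we call $u$ a {\it positive solution}. Comparison with the heat equation gives
\begin{equation}\label{linear}
\|u(\cdot,t)\|_p\le e^{A(t-s)}\|u(\cdot,s)\|_p,\qquad \|u(\cdot,t+1)\|_\infty\le C\|u(\cdot,t)\|_2
\end{equation}
for $0\le s\le t$ and $1\le p\le\infty$, where $C$ does not depend on $u_0$ or $t$.

We use the maximum principle in the following form.

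\begin{lem}\label{lem-mp}
Let $Y\in C(\bar\Omega\times[0,T])$ belong to $W^{2,1}_p(\Omega\times(s,T))$ for all $s>0$ and $p<\infty$. Suppose that $Y(\cdot,0)\le0$, that $\B Y\le0$ on $\p\Omega\times(0,T)$, and that $Y_t-d\Delta Y\le CY$ a.e.\ on $\{Y>0\}$ for some constant $C$. Then $Y\le0$.
\end{lem}

\begin{proof}
Multiplying by $Y_+=\max\{Y,0\}$ and integrating by parts, we get $\frac{d}{dt}\|Y_+\|_2^2\le2C\|Y_+\|_2^2$. The result follows from Gronwall's inequality.
\end{proof}

Next, we replace the constraint in \eqref{defL} by a penalty, as is customary for partition problems. For $k>0$ and $f,g\in\Sigma$, let
$$
J_k(f,g)=Q(f)+Q(g)+k\int_\Omega bf^2g\in(-\infty,\infty],\qquad \Lf_k=\frac12\inf_{\Sigma\times\Sigma}J_k .
$$
Then $\Lf_k$ is nondecreasing in $k$, and $-A\le\Lf_k\le\Lf$.

\begin{lem}\label{lem-pen}
Suppose that $k_n\to\infty$, that $f_n,g_n\in\Sigma$, and that $J_{k_n}(f_n,g_n)$ is bounded above. Then, along a subsequence, $f_n\to f$ and $g_n\to g$ in $L^2(\Omega)$, where $f,g\in\Sigma$ and $fg=0$. Moreover, $\lim_{k\to\infty}\Lf_k=\Lf$.
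\end{lem}

\begin{proof}
The functions $f_n,g_n$ are bounded in $H$, and $\int_\Omega f_n^2g_n\le C/k_n$. Along a subsequence they converge weakly in $H$, strongly in $L^2(\Omega)$ and a.e.\ to some $f,g\in\Sigma$. Fatou's lemma gives $fg=0$. By weak lower semicontinuity,
$$
2\Lf\le Q(f)+Q(g)\le\liminf J_{k_n}(f_n,g_n)
$$
along this subsequence. Choosing $k_n=n$ and $J_n(f_n,g_n)\le2\Lf_n+1/n$, we obtain the last assertion.
\end{proof}

\section{Upper bounds for arbitrary delay}

This section contains the proofs of Theorem \ref{thm-bdd} and Theorem \ref{thm-growth}(1). We fix $\tau>0$ and begin with two lemmas, which hold whatever the sign of $\Lf$.

For a positive solution $u$, define
$$
y(t)=\|u(\cdot,t)\|_2,\qquad f(t)=\frac{u(\cdot,t)}{y(t)}\in\Sigma,\qquad k(t)=y(t-\tau),
$$
$$
z(t)=\ln y(t)+\ln y(t-\tau),\qquad J(t)=J_{k(t)}\big(f(t),f(t-\tau)\big).
$$
Multiplying \eqref{main} by $u/y^2$ and integrating, we get for $t>\tau$ that
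$$
(\ln y)'(t)=-Q(f(t))-k(t)\int_\Omega bf(t)^2f(t-\tau)\le-Q(f(t)).
$$
We add the equality at time $t$ to the inequality at time $t-\tau$. This gives
\begin{equation}\label{zprime}
z'(t)\le-J(t)\le2A\qquad\forall\,t>2\tau .
\end{equation}
Also, $y(t)\le e^{A\tau}y(t-\tau)$ by \eqref{linear}, and hence
\begin{equation}\label{zy}
2\ln y(t)-A\tau\le z(t)\le2\ln k(t)+A\tau .
\end{equation}

By definition, $J(t)\ge2\Lf_{k(t)}$. The first lemma improves this inequality when the normalized population is moving.

\begin{lem}\label{lem-move}
Let $\zeta\in C^\infty(\bar\Omega)$ with $0\le\zeta\le1$, and let $m(t)=\int_\Omega\zeta f(t)^2$. Then for $0<\sigma\le\frac12$ and $t>2\tau$,
$$
J(t)\ge2\Lf_{k(t)}+\frac\sigma2\,m'(t)-\frac{d\sigma^2}{2}\|\nabla\zeta\|_\infty^2 .
$$
\end{lem}

\begin{proof}
Fix $t$, and write $f=f(t)$, $g=f(t-\tau)$, $k=k(t)$ and $\tilde\zeta=\zeta-m(t)$. Then $|\tilde\zeta|\le1$ and $\int_\Omega\tilde\zeta f^2=0$. By \eqref{main},
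$$
m'(t)=\frac2{y^2}\int_\Omega\tilde\zeta uu_t=-2\int_\Omega\Big(d\nabla f\cdot\nabla(\tilde\zeta f)-a\tilde\zeta f^2+kb\tilde\zeta f^2g\Big).
$$
Let $\chi=(1+\sigma\tilde\zeta)^{1/2}$. Then $\chi f\in\Sigma$ and $|\nabla\chi|^2\le\frac{\sigma^2}2|\nabla\zeta|^2$. Since
$$
|\nabla(\chi f)|^2=\nabla f\cdot\nabla(\chi^2f)+f^2|\nabla\chi|^2,
$$
we obtain
$$
2\Lf_k\le J_k(\chi f,g)=J(t)-\frac\sigma2\,m'(t)+d\int_\Omega f^2|\nabla\chi|^2 .
$$
This proves the lemma.
\end{proof}

\begin{lem}\label{lem-step}
There are $z_0\in\R$ and $\eps_0>0$ such that every positive solution satisfies
\begin{equation}\label{step}
z(t)\le\max\big\{z_0,\ z(t-2\tau)-4\tau\Lf-\eps_0\big\}\qquad\forall\,t\ge5\tau .
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then there are positive solutions $u_n$ and times $t_n\ge5\tau$ such that the corresponding quantities satisfy
$$
z_n(t_n)>n,\qquad z_n(t_n)>z_n(t_n-2\tau)-4\tau\Lf-\frac1n .
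$$
Let $I_n=[t_n-2\tau,t_n]$. By \eqref{zprime}, we have $\int_{I_n}J_n\le4\tau\Lf+\frac1n$, and $z_n\ge n-4A\tau$ on $I_n$. Hence $\kappa_n:=\min_{I_n}k_n\to\infty$ by \eqref{zy}. The function
$$
E_n(t)=J_n(t)-2\Lf_{\kappa_n}
$$
is nonnegative on $I_n$, and Lemma \ref{lem-pen} gives
\begin{equation}\label{Esmall}
\int_{I_n}E_n\le4\tau(\Lf-\Lf_{\kappa_n})+\frac1n\to0 .
\end{equation}

Choose $s_n\in[t_n-\tau,t_n]$ with $E_n(s_n)\to0$. By Lemma \ref{lem-pen}, we may assume that $f_n(s_n)\to f$ and $f_n(s_n-\tau)\to g$ in $L^2(\Omega)$, where $f,g\in\Sigma$ and $fg=0$. Mollifying the indicator function of $\{f>0\}$, we find $\zeta\in C^\infty(\bar\Omega)$ with $0\le\zeta\le1$ and $\int_\Omega\zeta(f^2-g^2)>\frac12$. For this $\zeta$ and large $n$,
$$
m_n(s_n)-m_n(s_n-\tau)\ge\tfrac12 .
$$
We now integrate the inequality of Lemma \ref{lem-move} over $[s_n-\tau,s_n]\subset I_n$ and obtain
$$
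\int_{I_n}E_n\ge\frac\sigma4-\frac{d\tau\sigma^2}{2}\|\nabla\zeta\|_\infty^2 .
$$
For small $\sigma$ the right-hand side is a positive number independent of $n$. This contradicts \eqref{Esmall}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-bdd} and Theorem \ref{thm-growth}(1)}

It suffices to consider positive solutions. For such a solution, let $Z=\max_{[3\tau,5\tau]}z$ and $T_j=[(3+2j)\tau,(5+2j)\tau]$ for $j\ge0$.

\begin{proof}[Proof of Theorem \ref{thm-bdd}]
Since $\Lf\ge0$, \eqref{step} and induction give $z\le\max\{z_0,Z-j\eps_0\}$ on $T_j$. Thus $z(t)\le z_0$ for all large $t$. By \eqref{zy} and \eqref{linear},
$$
\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le Ce^{(z_0+A\tau)/2},
$$
and this bound does not depend on $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-growth}(1)]
Decreasing $\eps_0$ if necessary, we may assume that $D:=-4\tau\Lf-\eps_0>0$. By \eqref{step} and induction, $z\le\max\{z_0,Z\}+jD$ on $T_j$. Hence $\limsup_{t\to\infty}z(t)/t\le D/(2\tau)$. By \eqref{zy} and \eqref{linear}, $\omega(\tau)\le D/(4\tau)<-\Lf$.
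\end{proof}

\section{Exponential growth of solutions}

We now prove Theorem \ref{thm-growth}(2). Throughout this section, $\Lf<0$ and $\gamma\in(0,-\Lf)$ is fixed. We first construct two nearly disjoint subsolutions of a linear equation, and then use them to bound a solution of \eqref{main} from both sides.

\subsection{Two nearly disjoint subsolutions}

Choose $f,g\in\Sigma$ with $fg=0$ and $Q(f)+Q(g)<-2\gamma$. Finite linear combinations of eigenfunctions of $\Delta$ with boundary condition $\B$ are dense in $H$, and $v\mapsto v_+$ is continuous on $H^1(\Omega)$. Approximating $f-g$, we therefore find $w\in C^\infty(\bar\Omega)$ with $\B w=0$, and $\eps>0$, with the following property. If $w_1=w$ and $w_2=-w$, then the functions $\psi_i=(w_i-\eps)_+\in H$ are nonzero, and
\begin{equation}\label{qsum}
q_1+q_2<-2\gamma,\qquad\text{where}\quad q_i=Q(\psi_i)/\|\psi_i\|_2^2 .
\end{equation}
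Avoiding countably many values of $\eps$, we may also assume that the sets $\{w_i=\eps\}$ have measure zero. Put
$$
O_i=\{x\in\Omega:w_i(x)>\eps\},\qquad V_i=(\eps-w_i)_+ .
$$

For $k\ge1$, let $S_i^k(t)$ be the semigroup generated by $d\Delta+a-kV_i$ with boundary condition $\B$. Let $\phi_i^k\in\Sigma$ be the principal eigenfunction of $-d\Delta-a+kV_i$. Since $V_i\psi_i=0$, the principal eigenvalue satisfies
\begin{equation}\label{eig}
Q(\phi_i^k)+k\int_\Omega V_i(\phi_i^k)^2\le q_i .
\end{equation}
Hence there is a sequence $k\to\infty$ along which $\phi_i^k\to\phi_i$ in $L^2(\Omega)$ for $i=1,2$, where $\phi_i\in\Sigma$ vanishes a.e.\ outside $O_i$. From now on $k$ belongs to this sequence. Choose $x_i\in O_i$ such that $\phi_i$ has positive integral over every neighborhood of $x_i$. Since $O_1\cap O_2=\emptyset$, we have $x_1\ne x_2$.

The next step is where we need $N\ge2$. The diagonal has codimension $N$ in $\Omega\times\Omega$, so its complement is connected. Thus there are smooth paths $\xi_1,\xi_2:[0,1]\to\Omega$ such that
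$$
\xi_i(0)=x_{3-i},\qquad \xi_i(1)=x_i,\qquad \xi_1(s)\ne\xi_2(s)\quad\forall\,s\in[0,1].
$$
Fix $r>0$ so small that $B(x_i,2r)\subset O_i$, $B(\xi_i(s),2r)\subset\Omega$ and $|\xi_1(s)-\xi_2(s)|>2r$ for all $s$. Let
$$
B_i=\overline{B(x_i,r)},\qquad \beta(x)=\big(1-|x|^2/r^2\big)_+^3,\qquad \beta_i=\beta(\cdot-x_i).
$$

\begin{lem}\label{lem-rest}
There is $c_1>0$ such that, for all large $k$ and $i=1,2$,
\begin{itemize}
\item[(i)] $S_i^k(t)\beta_i\ge c_1e^{-q_it}$ on $B_i$ for all $t\ge1$;
\item[(ii)] $S_i^k(t)\beta_i\le\exp(At-\eps k^{1/3}/2)$ on $\{w_i\le0\}$ for all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $v(\cdot,t)=S_i^k(t)\beta_i$. Then $0\le v\le e^{At}$.

(i) By the eigenfunction expansion and \eqref{eig},
$$
\int_{B_i}v(\cdot,t-1)\ge\int_\Omega\beta_i\,S_i^k(t-1)\beta_i\ge e^{-q_i(t-1)}\Big(\int_\Omega\beta_i\phi_i^k\Big)^2 .
$$
The last integral tends to $\int_\Omega\beta_i\phi_i>0$. In $B(x_i,2r)$ we have $V_i=0$, so $v_t\ge d\Delta v-Av$ there. The Dirichlet heat kernel of $d\Delta$ in this ball, at time $1$, has a positive lower bound on $B_i\times B_i$. Therefore $v(\cdot,t)\ge c\int_{B_i}v(\cdot,t-1)$ on $B_i$, with $c>0$ independent of $k$ and $t$. This proves (i).

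(ii) Let $\bar v=\exp\big(At+k^{1/3}(w_i-\eps/2)\big)$. Then $\B\bar v\ge0$ and $\bar v(\cdot,0)\ge\beta_i$. On the set $\{v>\bar v\}$ we have $w_i<\eps/2$, and so $V_i>\eps/2$. On this set, for large $k$,
$$
\bar v_t-d\Delta\bar v-(a-kV_i)\bar v\ge\Big(\frac{k\eps}2-dk^{1/3}\|\Delta w\|_\infty-dk^{2/3}\|\nabla w\|_\infty^2\Big)\bar v\ge0 .
$$
Lemma \ref{lem-mp} gives $v\le\bar v$, which implies (ii).
\end{proof}

\begin{prop}\label{prop-h}
There is $c_0>0$ with the following property. For every $\tau\ge2$ there are $\delta>0$ and continuous functions $h_1,h_2:\bar\Omega\times[0,\tau]\to[0,1]$, of class $C^{2,1}$ on $\bar\Omega\times[0,1]$ and on $\bar\Omega\times[1,\tau]$, such that for $i=1,2$,
\begin{itemize}
\item[(a)] $\B h_i=0$ and $\p_sh_i-d\Delta h_i\le(a-A)h_i\le0$;
\item[(b)] $h_i(\cdot,0)=0$ outside $B_{3-i}$;
\item[(c)] $h_i(\cdot,\tau)\ge2\Gamma_ie^{-A\tau}\ge4\delta$ on $B_i$, where $\Gamma_i=c_0e^{-q_i\tau}$;
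\item[(d)] $\min\{h_1,h_2\}<\delta$ on $\bar\Omega\times[0,\tau]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $p=1-|x-\xi_i(s)|^2/r^2$. We have $r^2\Delta(p^3)=24p(1-p)-6Np^2$. Hence, on $\{p>0\}$,
$$
(\p_s-d\Delta-a)\big(e^{-Ks}p^3\big)\le e^{-Ks}p\,\Big[(A-K)p^2+Cp-\frac{24d}{r^2}\Big],
$$
where $C$ does not depend on $K$. Fix $K>0$ so large that the bracket is negative for all $p$. Define
$$
h_i(x,s)=\begin{cases}
e^{-(A+K)s}\,\beta(x-\xi_i(s)),&0\le s\le1,\\[2pt]
e^{-As-K}\,\big(S_i^k(s-1)\beta_i\big)(x),&1\le s\le\tau .
\end{cases}
$$
The function $\beta_i$ has Lipschitz second derivatives and compact support in $\Omega$, so $h_i$ has the stated regularity by Schauder theory. It takes values in $[0,1]$ and satisfies (a) and (b).

Let $c_0=\frac12c_1\exp(\min\{q_1,q_2\}-K)$ and $\delta=\frac12e^{-A\tau}\min\{\Gamma_1,\Gamma_2\}$. Neither number depends on $k$, and $c_0$ does not depend on $\tau$. For all large $k$, (c) follows from Lemma \ref{lem-rest}(i).

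For $s\le1$, the functions $h_1(\cdot,s)$ and $h_2(\cdot,s)$ have disjoint supports. For $s\ge1$, we use the fact that at each point one of $w_1,w_2$ is nonpositive. Lemma \ref{lem-rest}(ii) then gives $\min\{h_1,h_2\}\le\exp(-\eps k^{1/3}/2)$. We fix $k$ so large that this is less than $\delta$, and obtain (d).
\end{proof}

\subsection{Proof of Theorem \ref{thm-growth}(2)}

We shall show that a solution which is very large where $h_1$ exceeds some level is very small there one delay later. It can then grow almost freely there after a second delay. At each step the level has to be raised slightly, but the total increase will be less than $\delta$.

\begin{proof}[Proof of Theorem \ref{thm-growth}(2)]
By \eqref{qsum}, there is $\tau_0\ge2$ such that
\begin{equation}\label{gain}
e^{-2}\,\Gamma_1\Gamma_2=e^{-2}c_0^2e^{-(q_1+q_2)\tau}\ge e^{2\gamma\tau}\qquad\forall\,\tau\ge\tau_0 .
\end{equation}
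Fix $\tau\ge\tau_0$, and take $\delta,h_1,h_2$ from Proposition \ref{prop-h}. We define $h_n,\Gamma_n,B_n$ for all $n\in\mathbb Z$ by requiring them to have period $2$ in $n$. Below, $M\ge1$ is a large parameter, and $c,C$ denote positive constants independent of $M$ and $n$. The proof has four steps.

\medskip
\noindent{\bf Step 1. The upper and lower solutions.} For $n\ge0$, let
$$
M_0=M,\quad M_{n+1}=e^{-1}\Gamma_nM_n,\qquad \delta_n=\delta\Big(2-\frac1{n+1}\Big),\qquad \mu_n=M^{1/3}(n+1)^3 .
$$
Then $\delta\le\delta_n<2\delta$, and \eqref{gain} gives $M_n\ge cMe^{\gamma\tau n}$. For $n\ge1$ we have
$$
\delta_n-\delta_{n-1}=\frac{\delta}{n(n+1)},\qquad\mu_n\le8\mu_{n-1}.
$$
Define $\kappa>0$ by $e^{\kappa\tau}=4/\delta$. On $\bar\Omega\times[0,\tau]$, set
\begin{align*}
P_n(s)&=2Me^{A((n+1)\tau+s)},\\
\underline U_n(x,s)&=M_ne^{(A-1/\tau)s}\big(h_n(x,s)-\delta_n\big),\\
\overline U_n(x,s)&=P_n(s)\exp\Big(-\mu_ne^{\kappa s}\big(h_{n-1}(x,s)-\delta_n\big)\Big).
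\end{align*}
Then $\B\underline U_n\le0\le\B\overline U_n$. By (a) and $a\le A$,
\begin{equation}\label{sub}
(\p_s-d\Delta)\underline U_n\le(a-1/\tau)\,\underline U_n .
\end{equation}
Write $\mu=\mu_ne^{\kappa s}$, so that $1\le\mu\le4\mu_n/\delta$. By (a) again,
\begin{align}
\frac{(\p_s-d\Delta)\overline U_n}{\overline U_n}
&=A-\kappa\mu(h_{n-1}-\delta_n)-\mu(\p_s-d\Delta)h_{n-1}-d\mu^2|\nabla h_{n-1}|^2\nonumber\\
&\ge a-C_1\mu_n^2,\label{super}
\end{align}
where $C_1$ is independent of $M$ and $n$.

\medskip
\noindent{\bf Step 2. The choice of $M$.} We claim that if $M$ is large, then for all $n\ge1$,
\begin{align}
b\,\overline U_{n-1}&\le1/\tau&&\text{on }\{h_n>\delta_n\},\label{free}\\
b\,\underline U_{n-1}&\ge C_1\mu_n^2&&\text{on }\{h_{n-1}>\delta_n\}.\label{kill}
\end{align}
Indeed, since $h_{n-2}=h_n$, on the first set we have
$$
\overline U_{n-1}\le2Me^{A(n+1)\tau}\exp\big(-\mu_{n-1}(\delta_n-\delta_{n-1})\big)\le2M\exp\Big(n\big(2A\tau-\tfrac12\delta M^{1/3}\big)\Big).
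$$
This tends to $0$ as $M\to\infty$, uniformly in $n\ge1$. On the second set,
$$
\frac{\underline U_{n-1}}{\mu_n^2}\ge\frac{e^{-1}M_{n-1}(\delta_n-\delta_{n-1})}{\mu_n^2}\ge cM^{1/3}\frac{e^{\gamma\tau n}}{(n+1)^8}.
$$
This tends to $\infty$ as $M\to\infty$, uniformly in $n\ge1$. The claim follows, and we fix such an $M$.

\medskip
\noindent{\bf Step 3. The initial functions.} Let $\mathcal U$ be the set of all $u_0\in X^+$ such that
$$
\underline U_0(x,s)<u_0(x,s-\tau)<\min\{P_0(s),\overline U_0(x,s)\}\qquad\text{on }\bar\Omega\times[0,\tau].
$$
This set is open in $X^+$. At a point where $\underline U_0>0$ we have $h_0>\delta$, hence $h_{-1}<\delta$ by (d), and so $\underline U_0<P_0<\overline U_0$. Thus $(\underline U_0)_+<\min\{P_0,\overline U_0\}$ everywhere. In the Dirichlet case we also have $\underline U_0<0$ on $\p\Omega\times[0,\tau]$. Therefore $u_0(x,t)=(\underline U_0(x,t+\tau)+\sigma)_+$ belongs to $\mathcal U$ for small $\sigma>0$, and $\mathcal U\ne\emptyset$.

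\medskip
\noindent{\bf Step 4. The induction.} Let $u_0\in\mathcal U$, and put $U_n(x,s)=u(x,(n-1)\tau+s;u_0)$ for $0\le s\le\tau$. For $n\ge1$,
$$
(\p_s-d\Delta)U_n=(a-bU_{n-1})U_n,\qquad U_n(\cdot,0)=U_{n-1}(\cdot,\tau).
$$
By \eqref{linear}, $0\le U_n\le P_n$ for all $n\ge0$. We claim that
\begin{equation}\label{sandwich}
\underline U_n\le U_n\le\overline U_n\qquad\forall\,n\ge0 .
\end{equation}
This holds for $n=0$. Let $n\ge1$, and assume that it holds for $n-1$.

We first prove the lower bound. By (c),
\begin{equation}\label{ball}
U_n(\cdot,0)\ge\underline U_{n-1}(\cdot,\tau)\ge e^{-1}\Gamma_{n-1}M_{n-1}=M_n\qquad\text{on }B_{n-1}.
\end{equation}
We have $\underline U_n(\cdot,0)\le M_n$ everywhere, and $\underline U_n(\cdot,0)<0$ outside $B_{n-1}$ by (b). Hence $\underline U_n(\cdot,0)\le U_n(\cdot,0)$. On the set $\{\underline U_n>U_n\}$ we have $\underline U_n>0$, that is, $h_n>\delta_n$. There, \eqref{sub}, \eqref{free} and the induction hypothesis give
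$$
(\p_s-d\Delta)\underline U_n\le(a-bU_{n-1})\underline U_n .
$$
Lemma \ref{lem-mp}, applied to $\underline U_n-U_n$, yields $\underline U_n\le U_n$.

We next prove the upper bound. If $h_{n-1}(x,0)\le\delta_n$, then $U_n(x,0)\le P_n(0)\le\overline U_n(x,0)$. Otherwise $x\in B_{n-2}$ by (b), and $h_{n-2}(x,\tau)-\delta_{n-1}\ge2\delta$ by (c). In that case
$$
U_n(x,0)\le\overline U_{n-1}(x,\tau)\le P_n(0)e^{-8\mu_{n-1}}\le P_n(0)e^{-\mu_n}\le\overline U_n(x,0).
$$
Since $U_n\le P_n$, we have $h_{n-1}>\delta_n$ on the set $\{U_n>\overline U_n\}$. There, \eqref{super}, \eqref{kill} and the induction hypothesis give
$$
(\p_s-d\Delta)\overline U_n\ge(a-bU_{n-1})\overline U_n .
$$
Lemma \ref{lem-mp}, applied to $U_n-\overline U_n$, yields $U_n\le\overline U_n$. This proves \eqref{sandwich}.

Finally, let $n\ge1$ and $(n-1)\tau\le t\le n\tau$. By \eqref{linear} and \eqref{ball},
$$
\int_\Omega u(\cdot,t)\ge e^{-A\tau}\int_\Omega U_{n+1}(\cdot,0)\ge e^{-A\tau}|B_1|\,M_{n+1}\ge ce^{\gamma t}.
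$$
This proves (2). Together with (1), it gives $\gamma\le\omega(\tau)<-\Lf$ for $\tau\ge\tau_0$. Since $\gamma\in(0,-\Lf)$ is arbitrary, $\omega(\tau)\to-\Lf$ as $\tau\to\infty$.
\end{proof}

\section{Boundedness for arbitrary diffusion, and spreading}

In this last section, $\Omega$ is either bounded or equal to $\R^N$. To prove Theorem \ref{thm-delay}, we multiply the equation by a time average of the solution, chosen so that the diffusion term has a favorable sign. Positive convolution multipliers of this kind are a classical tool in the stability theory of feedback systems \cite{ZaFa}. We begin with the properties of our multiplier.

Let $\Lambda=17/10$ and $G(s)=e^{-\Lambda s^2/2}$. For $v\in L^2(\R)$, define
$$
(\K v)(t)=\int_0^1G(s)v(t+s)\,ds+\int_1^\infty G(s)v(t-s)\,ds .
$$
The operator $\K$ preserves nonnegativity, and its norm on $L^2(\R)$ is at most $\int_0^\infty G<1$. Moreover, $\K+\K^*$ is convolution with the Gaussian $G$, whose Fourier transform is positive. Hence
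\begin{equation}\label{Kpos}
\int_\R v\,\K v\ge0\qquad\text{for every real }v\in L^2(\R).
\end{equation}

\begin{lem}\label{lem-mult}
There are absolute constants $c_*,C_*>0$ such that every nonnegative $v\in C^1_c(\R)$ satisfies
$$
\int_\R(v'-\Lambda v)\,\K v\ge c_*\int_\R v^2-C_*\int_\R v(t)v(t-1)\,dt .
$$
\end{lem}

\begin{proof}
Let $R(s)=\int_\R v(t)v(t+s)\,dt$. This function is even and nonnegative, and $\int_\R v'(t)v(t\pm s)\,dt=\mp R'(s)$. Put $j(s)=\Lambda(1+s)G(s)$. Integration by parts gives
\begin{align}
\int_\R(v'-\Lambda v)\K v&=-\int_0^1GR'+\int_1^\infty GR'-\Lambda\int_0^\infty GR\nonumber\\
&=R(0)-2G(1)R(1)-\int_0^1jR+\Lambda\int_1^\infty(s-1)G(s)R(s)\,ds\nonumber\\
&\ge R(0)-2R(1)-\int_0^1jR.\label{R1}
\end{align}

We need two facts about $j$. The function
$$
\ln\frac{j(s)}{j(1-s)}=\ln\frac{1+s}{2-s}+\frac\Lambda2(1-2s)
$$
is concave on $[0,\frac12]$, vanishes at $\frac12$, and equals $0.85-\ln2>0$ at $0$. So $j(s)\ge j(1-s)$ on $[0,\frac12]$. Also, with $\alpha=\Lambda/8=0.2125$, Taylor's formula gives
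\begin{align*}
\theta:=\int_0^{1/2}j&=\Lambda\int_0^{1/2}G+1-e^{-\alpha}\\
&\le\frac\Lambda2\Big(1-\frac\alpha3+\frac{\alpha^2}{10}\Big)+\Big(\alpha-\frac{\alpha^2}2+\frac{\alpha^3}6\Big)<0.794+0.192<1 .
\end{align*}

Consider the symmetric bilinear form
$$
I(p,q)=\frac12\iint_{|t-s|<1}j(|t-s|)\,p(t)q(s)\,ds\,dt .
$$
Then $\int_0^1jR=I(v,v)$. Since $\int_0^1j\le2\theta<2$, we have $|I(p,q)|\le2\|p\|_2\|q\|_2$. Let
$$
S=\big\{t:v(t)>\max\{v(t-1),v(t+1)\}\big\},\qquad p=v\mathbf 1_S,\qquad q=v-p .
$$
Outside $S$ we have $v(t)\le v(t-1)+v(t+1)$, so $\|q\|_2^2\le2R(1)$. No two points of $S$ are at distance $1$. Hence, for every $t$,
$$
\int_{S\cap(t-1,t+1)}j(|t-s|)\,ds=\int_0^1\big[j(\sigma)\mathbf 1_S(t+\sigma)+j(1-\sigma)\mathbf 1_S(t+\sigma-1)\big]d\sigma
$$
is at most $\int_0^1\max\{j(\sigma),j(1-\sigma)\}\,d\sigma=2\theta$. Using $p(t)p(s)\le\frac12(p(t)^2+p(s)^2)$ on $S\times S$, we deduce that $I(p,p)\le\theta\|p\|_2^2$. Therefore
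$$
\int_0^1jR=I(p,p)+I(q,p+v)\le\theta R(0)+6\sqrt{R(0)R(1)} .
$$
The lemma now follows from \eqref{R1}, $\theta<1$ and Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm-delay}}

\begin{proof}[Proof of Theorem \ref{thm-delay}]
We replace $u$ by $\tau b_0\,u(\sqrt{d\tau}\,x,\tau t)$ and rescale $\Omega$ accordingly. By \eqref{delay-cond}, the new function satisfies
$$
u_t-\Delta u+u\,u(x,t-1)\le\Lambda u .
$$

Let $\eps\in(0,1)$ be an absolute constant, to be fixed below, and let $x_0\in\Omega$. Put $\rho\equiv1$ if $\Omega$ is bounded, and $\rho(x)=\exp(-\eps\sqrt{1+|x-x_0|^2})$ if $\Omega=\R^N$. In both cases $|\nabla\rho|\le\eps\rho$. We write $\|\cdot\|$ for the norm of $L^2(\Omega\times\R,\rho\,dx\,dt)$.

For $T\ge4$, choose a smooth function $\eta:\R\to[0,1]$ which vanishes outside $(2,T+1)$, equals $1$ on $[3,T]$, and satisfies $\eta'\le2$ on $[2,3]$ and $\eta'\le0$ on $[T,T+1]$. Set
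$$
v=\eta(t)e^{\eps t}u,\qquad F=2e^{\eps t}u\,\mathbf 1_{[2,3]}(t).
$$
Then
\begin{equation}\label{veq}
v_t-\Delta v+v\,u(x,t-1)\le(\Lambda+\eps)v+F .
\end{equation}
We test \eqref{veq} with three nonnegative functions. The integrations by parts are justified because $v$, $v_t$, $\nabla v$ and $\Delta v$ are bounded and $\rho$ is integrable. In Steps 1 to 3, $C$ denotes absolute constants.

\medskip
\noindent{\bf Step 1.} Testing with $\rho v$ gives $\|\nabla v\|^2\le\|\nabla v\|\|v\|+3\|v\|^2+\|F\|\|v\|$. Hence
\begin{equation}\label{grad}
\|\nabla v\|\le C(\|v\|+\|F\|).
\end{equation}

\noindent{\bf Step 2.} We test with $\rho e^{\eps t}$. Note that $v(x,t-1)\le e^{\eps t}u(x,t-1)$, and that $\p_\nu v\le0$ on $\p\Omega$ under either boundary condition. Using \eqref{grad}, we get
\begin{equation}\label{overlap}
\iint\rho\,v\,v(x,t-1)\le\iint\rho e^{\eps t}\big(4v+|\nabla v|+F\big)\le CW(\|v\|+\|F\|),
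\end{equation}
where
$$
W^2=\int_{-\infty}^{T+1}\!\!\int_\Omega\rho e^{2\eps t}\,dx\,dt=\frac{e^{2\eps(T+1)}}{2\eps}\int_\Omega\rho .
$$

\noindent{\bf Step 3.} We test with $\rho\K v$, where $\K$ acts in the variable $t$. No boundary term appears, and $\K$ commutes with $\nabla$. By \eqref{Kpos},
$$
-\iint\rho\,\Delta v\,\K v=\iint\rho\,\nabla v\cdot\K\nabla v+\iint(\K v)\,\nabla v\cdot\nabla\rho\ge-\eps\|\nabla v\|\|v\| .
$$
Applying Lemma \ref{lem-mult} to $v(x,\cdot)$ for each $x$, we obtain
$$
c_*\|v\|^2\le C_*\iint\rho\,v\,v(x,t-1)+\eps\|v\|^2+\eps\|\nabla v\|\|v\|+\|F\|\|v\| .
$$
We insert \eqref{grad} and \eqref{overlap}, whose constants do not depend on $\eps$, and fix $\eps$ small. Young's inequality then gives $\|v\|^2\le C(W^2+\|F\|^2)$. Since $v\ge e^{\eps(T-1)}u$ for $T-1\le t\le T$, it follows that
\begin{equation}\label{L2}
\int_{T-1}^T\!\int_\Omega\rho u^2\le C\Big(1+e^{-2\eps T}\sup_{2\le t\le3}\|u(\cdot,t)\|_\infty^2\Big)\int_\Omega\rho .
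\end{equation}

\noindent{\bf Step 4.} For times in $[1,2]$, the heat kernel of $\Omega$ with pole $x_0$ is bounded by a constant multiple of $\rho$. Since $u_t-\Delta u\le\Lambda u$, we have
$$
u(x_0,T+1)^2\le C'\int_\Omega\rho\,u(\cdot,s)^2\qquad\forall\,s\in[T-1,T].
$$
Here $C'$ and $\int_\Omega\rho$ depend only on the rescaled domain, and thus only on $N$ if $\Omega=\R^N$. We integrate in $s$, use \eqref{L2}, take the supremum over $x_0$, and let $T\to\infty$. This bounds $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty$ by a constant with the same dependence. Undoing the scaling completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-spread}}

\begin{proof}[Proof of Theorem \ref{thm-spread}]
(1) By Theorem \ref{thm-delay}, there is $t_0>0$ such that
$$
|a-bu(x,t-\tau)|\le a+2C_N/\tau\qquad\forall\,x\in\R^N,\ t\ge t_0 .
$$
Thus, for $t\ge t_0$, $u$ is a positive solution of a linear equation whose coefficient is bounded independently of $u_0$. By the parabolic Harnack inequality, there is $C_H=C_H(N,d,a,\tau)$ such that $u(x,t-\tau)\le C_Hu(x,t)$ for $x\in\R^N$ and $t\ge t_0+2\tau$. For these times,
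$$
u_t\ge d\Delta u+u(a-bC_Hu).
$$
By \cite{ArWe}, every nonzero nonnegative bounded solution of $w_t=d\Delta w+w(a-bC_Hw)$ converges to $a/(bC_H)$ as $t\to\infty$, uniformly on $\{|x|\le ct\}$, for each $c<2\sqrt{ad}$. The comparison principle for this equation gives (1) with $m_*=a/(bC_H)$.

(2) Suppose that $u_0(\cdot,0)$ vanishes outside $B(0,L)$. Since $u_t\le d\Delta u+au$, for $|x|\ge ct>L$ we have
$$
u(x,t)\le\frac{\|u_0(\cdot,0)\|_1}{(4\pi dt)^{N/2}}\exp\Big(at-\frac{(ct-L)^2}{4dt}\Big).
$$
The right-hand side tends to $0$ as $t\to\infty$ if $c>2\sqrt{ad}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArWe} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} {\bf 30} (1978), 33--76.

\bibitem{BeSo} R. Benguria and A. Solar, An iterative estimation for disturbances of semi-wavefronts to the delayed Fisher-KPP equation, arXiv:1806.04255.

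\bibitem{BeJa} J. B. van den Berg and J. Jaquette, A proof of Wright's conjecture, {\it J. Differential Equations} {\bf 264} (2018), 7412--7462.

\bibitem{BuHu} S. Busenberg and W. Huang, Stability and Hopf bifurcation for a population delay model with diffusion effects, {\it J. Differential Equations} {\bf 124} (1996), 80--107.

\bibitem{CaLi} L. A. Caffarelli and F.-H. Lin, An optimal partition problem for eigenvalues, {\it J. Sci. Comput.} {\bf 31} (2007), 5--18.

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, On a class of optimal partition problems related to the Fu\v c\'\i k spectrum and to the monotonicity formulae, {\it Calc. Var. Partial Differential Equations} {\bf 22} (2005), 45--72.

\bibitem{Fri1} G. Friesecke, Exponentially growing solutions for a delay-diffusion equation with negative feedback, {\it J. Differential Equations} {\bf 98} (1992), 1--18.

\bibitem{Fri2} G. Friesecke, Convergence to equilibrium for delay-diffusion equations with small delay, {\it J. Dynam. Differential Equations} {\bf 5} (1993), 89--103.

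\bibitem{HaRy} F. Hamel and L. Ryzhik, On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds, {\it Nonlinearity} {\bf 27} (2014), 2735--2753.

\bibitem{HaTr} K. Hasik and S. Trofimchuk, Slowly oscillating wavefronts of the KPP-Fisher delayed equation, arXiv:1206.0484.

\bibitem{Hut} G. E. Hutchinson, Circular causal systems in ecology, {\it Ann. New York Acad. Sci.} {\bf 50} (1948), 221--246.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{Luc} S. Luckhaus, Global boundedness for a delay-differential equation, {\it Trans. Amer. Math. Soc.} {\bf 294} (1986), 767--774.

\bibitem{Pao} C. V. Pao, Dynamics of nonlinear parabolic systems with time delays, {\it J. Math. Anal. Appl.} {\bf 198} (1996), 751--779.

\bibitem{Rua} S. Ruan, Delay differential equations in single species dynamics, in {\it Delay Differential Equations and Applications} (O. Arino et al., eds.), Springer, 2006, 477--517.

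\bibitem{Wri} E. M. Wright, A non-linear difference-differential equation, {\it J. Reine Angew. Math.} {\bf 194} (1955), 66--87.

\bibitem{Wu} J. Wu, {\it Theory and Applications of Partial Functional Differential Equations}, Springer, 1996.

\bibitem{Yos} K. Yoshida, The Hopf bifurcation and its stability for semilinear diffusion equations with time delay arising in ecology, {\it Hiroshima Math. J.} {\bf 12} (1982), 321--348.

\bibitem{ZaFa} G. Zames and P. L. Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, {\it SIAM J. Control} {\bf 6} (1968), 89--108.

\end{thebibliography}

\end{document}
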